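# Robust matrix completion at the information-theoretic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that nuclear norm plus $\ell_1$ minimization exactly recovers a $\mu$-incoherent $n\times n$ matrix of rank $r$ from $O(\mu rn\log n)$ random entries, even if an adversary who sees the sample corrupts a fraction $c/(\mu r)$ of the observations in every row and column. Both thresholds are optimal up to constants, and neither involves the condition number. This answers a question of Cherapanamjeri, Gupta and Jain. Under the same thresholds we prove error bounds at every noise level, and we give an algorithm that runs in time $n\cdot\mathrm{poly}(\mu r,\log n)$ at fixed relative accuracy.

## 1. Problem and results

Let $L\in\mathbb R^{n\times n}$, $n\ge2$, be a fixed matrix of rank $r\geq1$, with singular vector matrices $U,V\in\mathbb R^{n\times r}$ and condition number $\kappa$. We assume only standard incoherence: every row of $U$ and $V$ has squared norm at most
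$$\theta:=\mu r/n .$$
The sample $\Omega$ contains each entry independently with probability $p$. We observe $M_\Omega$, which agrees with $L$ (possibly up to noise) outside an unknown set $\Gamma\subseteq\Omega$.

We view rows and columns as the $2n$ vertices of a bipartite graph, and entries as its edges. The only restriction on the corruptions is that $\Gamma$ has maximum degree at most $d=\alpha pn$. Their positions and values may depend on $L$, $\Omega$ and the noise.

### Previous work

Cherapanamjeri, Gupta and Jain [1] asked whether exact recovery is possible from $O(rn\log n)$ observations with $\alpha\asymp1/(\mu r)$. The best guarantees known to us are as follows, up to constants.

| Reference | Samples per row, $np$ | Corrupted fraction $\alpha$ |
|---|---|---|
| Chen, Jalali, Sanghavi, Caramanis [2] | $\mu r\log^6n$ | $p^2/(\mu r\log^4n)$ |
| Cherapanamjeri, Gupta, Jain [1], accuracy $\varepsilon$ | $\mu^2r^2\log^2n\,\log^2(\mu r\lVert L\rVert/\varepsilon)$ | $1/(\mu r)$ |
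| Chen, Fan, Ma, Yan [3] | $\kappa^4\mu^2r^2\log^6n$ | $1/(\kappa^3\mu r\log n)$ |
| Wang, Wei [4] | $\kappa^4\mu^2r^2\log n$ | $1/(\kappa^2\mu r)$ |
| Fu, Wang, Wei [5] | $\kappa^3\mu^2r^2\log^2n$ | $1/(\kappa^2\mu r)$ |
| **This paper** | $\mu r\log n$ | $1/(\mu r)$ |

In [1, 2] the corruptions are fixed before sampling, and in [3] they are random. For randomly located corruptions and under an additional joint incoherence condition, a constant fraction can be tolerated [2, 6]. That is a different model.

Without corruptions, the rate $\mu r\log n$ was reached only recently, by Hariri [7] and by Yan et al. [8]. Cai, Lu and You [9] come within logarithmic factors of it by nonconvex methods. Our proof does not use these results, and $\Gamma=\emptyset$ gives a new proof of the optimal rate.

### New results

The norms $\|\cdot\|_1$, $\|\cdot\|_\infty$ and the absolute value $|H|$ are entrywise, and $\|\cdot\|$ is the Euclidean or spectral norm. The matrix $H_S$ keeps the entries in $S$ and is zero elsewhere. The letters $C,c$ denote positive absolute constants.

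Define the *matching norm*
$$\|H\|_{\rm m}=\max_{\pi}\sum_i|H_{i\pi(i)}|\ \ge\ \|H\|_\infty ,$$
where $\pi$ ranges over permutations. By König's edge-colouring theorem,
$$\|H_S\|_1\le d\,\|H\|_{\rm m}\quad\text{if $S$ has degree at most }d.\tag{1}$$

**Theorem 1 (exact recovery).** Let $p\ge C\theta\log n$. With probability at least $1-n^{-10}$, the following holds for every $\lambda\ge C\theta/p$, every $\Gamma\subseteq\Omega$ of degree at most $c/\lambda$, and every $M$ equal to $L$ on $\Omega\setminus\Gamma$. The function
$$f(X)=\|X\|_*+\lambda\|(X-M)_\Omega\|_1$$
satisfies $f(X)-f(L)\ge c\|X-L\|_{\rm m}$ for all $X$. In particular, $L$ is its unique minimizer.

The choice $\lambda=C\theta/p$ permits $\alpha=c/(C\mu r)$.

For noisy data, let $\rho_\tau$ be the Huber loss: $x^2/2$ for $|x|\le\tau$, and $\tau|x|-\tau^2/2$ otherwise.

**Theorem 2 (noise).** Let $p\ge C\theta\log n$, $\alpha\le c/(\mu r)$ and $d=\alpha pn\ge1$. Suppose $M=L+N$ on $\Omega\setminus\Gamma$, where $N$ is independent of $\Omega$ and has independent centred entries of sub-Gaussian norm at most $\sigma>0$. For suitable absolute constants $C_1,c_1$, put
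$$\Lambda=C_1\sigma\sqrt{\log n}\,(\sqrt{np}+d),\qquad \tau=c_1\Lambda/d .$$
With probability at least $1-n^{-10}$, for every admissible corruption, every minimizer $\hat L$ of $\Lambda\|X\|_*+\sum_{e\in\Omega}\rho_\tau(M_e-X_e)$ satisfies
$$\frac{\|\hat L-L\|_1}{n^2}+\frac{\|\hat L-L\|_{\rm m}}{n\sqrt{\mu r}}\le C\sigma\sqrt{\mu r\log n}\,\Big(\frac1{\sqrt{np}}+\alpha\Big).$$

The first term on the right is within a factor $\sqrt{\mu\log n}$ of the parametric rate $\sigma\sqrt{r/(np)}$. Unlike [3, 5], the theorem needs no signal-to-noise condition. It controls averaged errors, however, so it does not subsume their bounds on the largest entry.

**Theorem 3 (running time).** Let $p\ge C\theta\log n$ and $\alpha\le c/(\mu r)$. Suppose we are given $p,\mu,r$, a bound $B\ge\|L\|_F$ and $\varepsilon\in(0,B/2)$. Suppose also that $|M_e-L_e|\le\varepsilon/(n(\mu r\log n)^{C'})$ on $\Omega\setminus\Gamma$. A randomized algorithm returns, with probability at least $1-n^{-9}$, a factored matrix $\hat L$ of rank at most $r$ with $\|\hat L-L\|_F\le\varepsilon$. It uses
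$$O(|\Omega|)+n\,\big(\mu r\log(nB/\varepsilon)\big)^{O(1)}$$
operations.

We count real arithmetic operations and charge $\mathrm{poly}(k)$ for a $k\times k$ SVD. The adversary does not see the algorithm's coins. The exponent is not optimized, and we make no claim of practical speed.

**Both thresholds are optimal.** This is the standard block example, as in [10]. Suppose $n/r$ and $1/\theta$ are integers. Let the columns of $U$ and $V$ be normalized indicators of disjoint blocks of sizes $n/r$ and $1/\theta$, respectively. Let $L$ be $UV^T$ with independent random row signs.

If $p\le\min(1/2,\frac14\theta\log n)$, each row independently has all its nonzero entries unobserved with probability at least $n^{-1/2}$. So, with high probability, many signs cannot be recovered. If $p\ge C\theta\log n$, a row has at most $2p/\theta$ observed nonzero entries with high probability. An adversary with $\alpha=2/(\mu r)$ can then reverse its sign undetectably.

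### The sampling inequality

All three theorems rest on one inequality. Put
$$H^\perp=(I-UU^T)H(I-VV^T),\qquad h_s(x)=\frac{x^2}{\max(|x|,s)},\qquad h_0(x)=|x|.$$

**Theorem 4.** There are absolute constants $K\ge1$ and $\gamma_0\in(0,1)$ with the following property. Let $0<\gamma\le\gamma_0$ and $p\ge\gamma^{-2}\theta\log n$. Fix an entrywise nonnegative matrix $Z$ whose rows and columns have norm at most $\sqrt\theta$. With probability at least $1-n^{-12}$, for all $H\in\mathbb R^{n\times n}$ and all $s\ge0$,
$$\|H\|_{\rm m}+\frac1\gamma\langle Z,|H|\rangle\le K\Big(\|H^\perp\|_*+ns+\frac{\theta}{\gamma^2p}\sum_{e\in\Omega}h_s(H_e)\Big).\tag{2}$$

The idea is as follows. By (1), the adversary is controlled by matchings, and there are only $n^{O(k)}$ signed matchings of size $k$. Section 2 tests one fixed matrix against all bounded $H$, with a tail strong enough for this union bound. Section 3 reduces general $H$ to bounded $H$ by deleting rows and columns scale by scale, while a reweighting preserves incoherence.

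## 2. One test against all flat matrices

Let $P,Q$ be orthogonal projections with diagonal entries at most $2\theta$. Their *tangent projection* is $\mathcal PH=H-(I-P)H(I-Q)$. Call $H$ *$w$-flat* if $\|H\|_\infty\le1$ and $(I-P)H(I-Q)=XY^T$, where all rows of $X,Y$ have norm at most $1$ and $\|X\|_F^2+\|Y\|_F^2\le w$.

**Lemma 5.** Let $p\ge200\,\theta\log n$. Fix any entrywise nonnegative $Z$ and any $u>0$. With probability at least $1-e^{-u}$, for every $w$ and every $w$-flat $H$,
$$\langle Z,|H|\rangle\le\|H_\Omega\|_F^2+w+C\|Z\|_F^2/p+u+1 .$$

**Proof.** For a set $S$ of entries, define
$$F(S)=\sup\big\{\langle Z,|H|\rangle-\|H_S\|_F^2-w:\ w\geq 0,\ H\text{ is $w$-flat}\big\}.$$

*Step 1: reduction to an expectation.* This step is a form of Talagrand's two-point inequality [11, §2.3]. Adding an entry to $S$ lowers $F$ by some $x\in[0,1]$, and $1-p+pe^{-x}\le e^{-px/2}$. Write $\mathbb E_q$ for expectation under sampling rate $q$. For a single coordinate we therefore have
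$$\mathbb E_p\,e^F\le\exp(\mathbb E_{p/2}F).$$
Averaging over a coordinate preserves monotonicity and the bound on increments. Integrating one coordinate at a time proves the same inequality for the whole sample. By Markov's inequality, it remains to show that $\mathbb E_{p/2}F\le C\|Z\|_F^2/p+1$.

*Step 2: symmetrization.* Let $J=\lceil2\log_2n\rceil$. Take independent samples $S_0$ of rate $q_0=p/4$ and $S_1,\dots,S_J$ of rate $q=8\theta$. Since $q_0+Jq\le p/2$, we may couple them inside a sample $S$ of rate $p/2$. Put $S'=S_1\cup\dots\cup S_J$ and $v=16\|Z\|_F^2/p$. We have
$$\langle q_0^{-1}Z_{S_0},|H|\rangle\le\tfrac12\|q_0^{-1}Z_{S_0}\|_F^2+\tfrac12\|H_S\|_F^2 .$$
Hence, with $\mathrm{pen}=\frac12\|H_{S'}\|_F^2+w$,
$$\mathbb EF(S)\le v+\mathbb E\sup\big[\langle Z-q_0^{-1}Z_{S_0},|H|\rangle-\mathrm{pen}\big].$$

Let $G_0$ be $2q_0^{-1}Z_{S_0}$ with independent random signs on its entries, so that $\mathbb E\|G_0\|_F^2=v$. The penalty does not depend on $S_0$. Symmetrization, with half the penalty assigned to each copy, bounds the last expectation by $\mathbb E\sup[\langle G_0,|H|\rangle-\mathrm{pen}]$.

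The contraction principle replaces $|H|$ by $H$. It allows an arbitrary penalty: average over one sign at a time and use $|x|-|y|\le|x-y|$. Thus
$$\mathbb EF(S)\le v+\mathbb E\sup\big[\langle G_0,H\rangle-\mathrm{pen}\big].\tag{3}$$

*Step 3: golfing in mean square.* We use Gross's scheme [12], with batches whose rate has no logarithmic factor. Define
$$Z_j=\mathcal PG_{j-1},\qquad W_j=q^{-1}(Z_j)_{S_j},\qquad G_j=Z_j-W_j\qquad(1\le j\le J),$$
and $Z_{J+1}=\mathcal PG_J$. Given the past, the entries of $G_j$ are independent and centred. The image under $\mathcal P$ of a matrix unit has squared Frobenius norm at most $4\theta$. Therefore
$$\mathbb E\|Z_{j+1}\|_F^2\le4\theta\,\mathbb E\|G_j\|_F^2,\qquad \mathbb E\|G_j\|_F^2\le\mathbb E\|W_j\|_F^2=q^{-1}\mathbb E\|Z_j\|_F^2\le2^{-j}v .$$
With $G=\sum_{j=0}^JG_j$ and $W=\sum_{j=1}^JW_j$, telescoping gives
$$\langle G_0,H\rangle=\langle G,XY^T\rangle+\langle W,H\rangle+\langle Z_{J+1},H\rangle.\tag{4}$$
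The second term is at most $\frac12\|W\|_F^2+\frac12\|H_{S'}\|_F^2$, and $\mathbb E\|W\|_F^2\le6v$ by Minkowski's inequality. The third is at most $n\|Z_{J+1}\|_F$, whose mean is at most $\sqrt v\le1+v$.

*Step 4: the first term.* We use Gaussian smoothing, as in the PAC-Bayesian method [13]. Put
$$\beta_{ab}=\sum_{j=0}^J\Big((G_j)_{ab}^2+\mathbb E\big[(G_j)_{ab}^2\mid\text{past}\big]\Big),\qquad\text{so that}\qquad\mathbb E\sum_{a,b}\beta_{ab}\le4v .$$
Since $e^{x-x^2}\le1+x+x^2$ for all real $x$, every centred variable $\xi$ satisfies $\mathbb E\exp(\xi-\xi^2-\mathbb E\xi^2)\le1$. Apply this batch by batch. For fixed $x,y\in\mathbb R^n$ it gives $\mathbb Ee^{\chi(x,y)}\le1$, where
$$\chi(x,y)=x^TGy-\sum_{a,b}\beta_{ab}x_a^2y_b^2 .$$
Let $\nu$ be the standard Gaussian measure on $\mathbb R^{2n}$, and let $\Psi=\log\int e^\chi d\nu$. Then $\mathbb E\Psi\le0$ by Jensen's inequality.

The Gibbs variational inequality says that $\int\chi\,d\nu'\le\Psi+\mathrm{KL}(\nu'\|\nu)$ for every probability measure $\nu'$. Take $\nu'$ to be $\nu$ shifted by $(Xg,Yg)$, and then average over a standard Gaussian vector $g$. The mean divergence is at most $w/2$, and the mean of $x^TGy$ is $\langle G,XY^T\rangle$. Each $x_a$ and $y_b$ is now a centred Gaussian of variance at most $2$, so the mean of $x_a^2y_b^2$ is at most $12$. Hence, simultaneously for all admissible $X,Y$,
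$$\langle G,XY^T\rangle\le12\sum_{a,b}\beta_{ab}+\Psi+w/2 .$$
Substituting into (3) and (4) gives $\mathbb EF(S)\le53v+1$. ∎

## 3. Proof of the sampling inequality

Deleting rows can destroy incoherence. The next lemma restores it by down-weighting at most as many further rows. It adapts the leverage reweighting of Cohen et al. [14].

**Lemma 6.** To each $R\subseteq[n]$ one can assign a diagonal matrix $0\le D_R\le I$ such that:

1. $D_R$ vanishes on $R$, and at most $2|R|$ of its diagonal entries differ from $1$.
2. The projection onto the column space of $D_RU$ has diagonal entries at most $2\theta$.
3. $D_{R'}\le D_R$ whenever $R\subseteq R'$.

**Proof.** Let $u_i$ be the rows of $U$. For $a\in[0,1]^n$ put $A(a)=\sum_ia_iu_iu_i^T\preceq I$. For $\epsilon\ge0$, let $\mathcal A_\epsilon$ be the set of such $a$ that vanish on $R$ and satisfy
$$a_iu_iu_i^T\preceq2\theta\,(A(a)+\epsilon I)\quad\text{for all }i.$$
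This set is compact, contains $0$, and is closed under coordinatewise maxima. So it has a greatest element.

Let the diagonal of $D_R^2$ be the greatest element of $\mathcal A_0$. Property 3 is immediate. The constraints say that $z_i^2\le2\theta\|z\|^2$ for all $z$ in the column space of $D_RU$, which is property 2.

For property 1, let $\epsilon>0$ and let $a$ be the greatest element of $\mathcal A_\epsilon$. Put
$$\ell_i=a_iu_i^T(A(a)+\epsilon I)^{-1}u_i,\qquad T=\{i\notin R:a_i<1\}.$$
For $i\in T$ we have $\ell_i=2\theta$, since otherwise $a_i$ could be increased. If $a_i=1$, then $\ell_i\ge\|u_i\|^2/(1+\epsilon)$. Also $\sum_i\ell_i\le r/(1+\epsilon)=\sum_i\|u_i\|^2/(1+\epsilon)$. Therefore
$$2\theta|T|\le\sum_{i\in T\cup R}\|u_i\|^2\le\theta(|T|+|R|),$$
so $|T|\le|R|$. A limit point as $\epsilon\to0$ lies in $\mathcal A_0$ and has at least $n-2|R|$ coordinates equal to $1$. The greatest element of $\mathcal A_0$ dominates it. ∎

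**Proof of Theorem 4.** Since $p\le1$ and $\theta\ge1/n$, taking $\gamma_0$ small forces $n$ to be large.

For a set $R$ of vertices, apply Lemma 6 to its rows with $U$ and to its columns with $V$. This gives weights $D_R,E_R$, projections $P_R,Q_R$, and their tangent projection $\mathcal P_R$. Let $\bar R\supseteq R$ be the set of vertices whose weight is not $1$. Then $|\bar R|\le2|R|$, and $\bar R$ increases with $R$.

*The random event.* Consider triples $(R,R',\Sigma)$ in which $R\subseteq R'$, $|R'|=k\ge1$, and $\Sigma$ is the $\pm1$ matrix of a signed, possibly empty, matching with endpoints in $R'$. There are at most $(2n)^k2^k(2n+1)^k\le n^{3k}$ such triples.

Let $Z^{R,R'}$ keep the entries of $Z$ that have an endpoint in $\bar R'$ and none in $\bar R$. Put
$$Z'=|\mathcal P_R\Sigma|+Z^{R,R'} .$$
The matching has at most $k/2$ edges, so $\|\mathcal P_R\Sigma\|_F^2\le\|P_R\Sigma\|_F^2+\|\Sigma Q_R\|_F^2\le2\theta k$. Also $\|Z^{R,R'}\|_F^2\le2\theta k$. Thus $\|Z'\|_F^2\le8\theta k$.

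Apply Lemma 5 to $(P_R,Q_R)$ and the test matrix $(\gamma p/\theta)Z'$, with $u=16k\log n$. Note that $\theta/(\gamma p)\le\gamma/\log n$. By a union bound, with probability at least $1-n^{-12}$, every triple and every $H'$ that is $w$-flat for $(P_R,Q_R)$ satisfy
$$\langle Z',|H'|\rangle\le\frac\theta{\gamma p}\|H'_\Omega\|_F^2+\frac{\gamma w}{\log n}+C\gamma k.\tag{5}$$
The rest of the proof is deterministic.

*A potential.* Fix $H\ne0$ and $s\ge0$. Write $H^\perp=XY^T$ with $\|X\|_F^2+\|Y\|_F^2=\omega:=2\|H^\perp\|_*$. Define
$$H^R=D_RHE_R,\qquad X_R=(I-P_R)D_RX,\qquad Y_R=(I-Q_R)E_RY .$$
Since $H-XY^T$ has the form $UA_1^T+A_2V^T$, we have $(I-P_R)H^R(I-Q_R)=X_RY_R^T$.

Let $\psi(R)=\|X_R\|_F^2+\|Y_R\|_F^2$. The matrix $X_R$ is the residual of the least-squares problem $\min_A\|D_R(X-UA)\|_F^2$, and similarly for $Y_R$. So $\psi$ is nonincreasing and at most $\omega$. Moreover, **adding a vertex to $R$ lowers $\psi$ by at least the squared norm of its row in $X_R$ or $Y_R$.** To see this, keep the old minimizer $A$: that row becomes zero and no weight increases.

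*The scales.* Put $t_0=\|H\|_\infty+8\omega+s$ and $t_l=4^{-l}t_0$. Let $m$ be the least $l\ge1$ with $t_l\le\max(s,t_0/n^2)$. Then $m\le2\log n$, and $t_l\ge s$ for $l<m$.

We construct nested vertex sets $R_0,\dots,R_m$ such that, for $l<m$:

(a) $|H_{ij}|\le t_l$ for every entry with no endpoint in $R_l$.

(b) Every row of $X_{R_l}$ and $Y_{R_l}$ has squared norm at most $t_l/8$.

The set $R_0=\emptyset$ qualifies. Given $R_l$ with $l\le m-2$, choose a maximal matching $\Pi_l$ among the entries with $|H_{ij}|>t_{l+1}$ and no endpoint in $\bar R_l$. Start from $\bar R_l$ together with the endpoints of $\Pi_l$. By maximality, this ensures (a) at level $l+1$. Then add vertices that violate (b) at level $l+1$, one at a time, until none remains. Call the result $R_{l+1}$, and let $b_{l+1}$ be the number of vertices added in this last phase. Finally, let $R_m$ consist of all vertices, and put $\Pi_{m-1}=\emptyset$.

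Write $k_l=|R_l|$ and $\mathcal S=\sum_{l=1}^mt_lk_l$. If $l$ is the first level at which an entry has an endpoint in $R_l$, the entry has size at most $t_{l-1}=4t_l$. A matching contains at most $k_l$ such entries. Hence
$$\|H\|_{\rm m}\le4\mathcal S.\tag{6}$$
The potential gives $\sum_lt_lb_l\le8\omega$. Also $k_{l+1}\le2k_l+2|\Pi_l|+b_{l+1}$ for $l\le m-2$. Therefore
$$\mathcal S\le\tfrac12\mathcal S+2\sum_{l<m}t_{l+1}|\Pi_l|+8\omega+2nt_m.\tag{7}$$
By (6), the last term satisfies $2nt_m\le2ns+2(4\mathcal S+8\omega+s)/n$.

*Testing each scale.* Fix $l<m$, and let $\Sigma$ be $\Pi_l$ with the signs of $H$. On $\Pi_l$ the matrices $H^{R_l}$ and $H$ agree. By (b), the entries of $X_{R_l}Y_{R_l}^T$ have size at most $t_{l+1}/2$. Thus
$$\langle\mathcal P_{R_l}\Sigma,H^{R_l}\rangle=\langle\Sigma,H^{R_l}-X_{R_l}Y_{R_l}^T\rangle\ge\tfrac12t_{l+1}|\Pi_l| .$$
The matrices $H^{R_l}$ and $H$ also agree on the support of $Z^{R_l,R_{l+1}}$. By (a) and (b), $H^{R_l}/t_l$ is $(\omega/t_l)$-flat. So (5), for the triple $(R_l,R_{l+1},\Sigma)$, gives
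$$\tfrac12t_{l+1}|\Pi_l|+\langle Z^{R_l,R_{l+1}},|H|\rangle\le\frac{\theta}{\gamma p}\frac{\|(H^{R_l})_\Omega\|_F^2}{t_l}+\frac{\gamma\omega}{\log n}+C\gamma t_{l+1}k_{l+1}.$$
This also holds if $k_{l+1}=0$, since the left side is then zero.

The matrices $Z^{R_l,R_{l+1}}$ sum to $Z$. For each entry $e$, (a) gives
$$\sum_{l<m}\frac{(H^{R_l})_e^2}{t_l}\le\sum_{l:\ t_l\ge\max(|H_e|,s)}\frac{H_e^2}{t_l}\le\tfrac43h_s(H_e).$$
Put $\Phi=\frac\theta{\gamma^2p}\sum_{e\in\Omega}h_s(H_e)$. Summing over $l$ yields
$$\tfrac12\sum_{l<m}t_{l+1}|\Pi_l|+\langle Z,|H|\rangle\le C\gamma(\Phi+\omega+\mathcal S).\tag{8}$$
Insert (8) into (7). For small $\gamma_0$ the terms in $\mathcal S$ can be absorbed, so $\mathcal S\le C(\Phi+\omega+ns)$. Now (6) and (8) give (2). ∎

## 4. Recovery by convex programming

We use the subgradient inequality
$$\|L+H\|_*\ge\|L\|_*+\langle UV^T,H\rangle+\|H^\perp\|_* .$$
Fix $\gamma=\min(\gamma_0,1/(24K))$. The rows and columns of $|UV^T|$ have norm at most $\sqrt\theta$.

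**Proof of Theorem 1.** Apply (2) with $Z=|UV^T|$ and $s=0$. Let $\lambda\ge\theta/(\gamma^2p)$, and let $\Gamma$ have degree $d\le1/(8K\lambda)$. Put $\mathcal N=\|H^\perp\|_*+\lambda\|H_\Omega\|_1$. By (1) and (2),
$$\begin{aligned}f(L+H)-f(L)&\ge\mathcal N-\langle Z,|H|\rangle-2\lambda\|H_\Gamma\|_1\\&\ge(1-K\gamma-2K\lambda d)\,\mathcal N\ \ge\ \mathcal N/2\ \ge\ \|H\|_{\rm m}/(2K).\qquad∎\end{aligned}$$

**Proof of Theorem 2.** Take $c_1=1/(16K)$, and put $\lambda=\tau/\Lambda=c_1/d$. For large $C_1$, we have $\|N\|_\infty\le\tau/2$ with probability at least $1-n^{-12}$. Since $\rho_\tau''=1$ on $(-\tau,\tau)$, on this event
$$\rho_\tau(N_e-x)-\rho_\tau(N_e)\ge-N_ex+\tfrac\tau4h_\tau(x)\quad\text{for all }x.$$
On a corrupted entry the increment of the loss is smaller by at most $2\tau|x|$, because $\rho_\tau$ is $\tau$-Lipschitz. So optimality of $\hat L=L+H$, together with (1), gives
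$$\mathcal N:=\|H^\perp\|_*+\frac\lambda4\sum_{e\in\Omega}h_\tau(H_e)\le|\langle UV^T,H\rangle|+\frac{\langle N_\Omega,H\rangle}\Lambda+2c_1\|H\|_{\rm m}.\tag{9}$$

For the analysis only, split $\Omega$ into $\Omega_1,\Omega_2$ by fair coins, and put $\Xi_a=N_{\Omega_a}/\Lambda$. The subexponential matrix Bernstein inequality [15, Theorem 6.2] bounds a centred independent sum with variance parameter $v$ and scale $b$ by $C(\sqrt{v\log n}+b\log n)$, with probability at least $1-n^{-15}$. For $N_{\Omega_a}$ the parameters are $v=C\sigma^2np$ and $b=C\sigma$. For a row of $N_{\Omega_a}V$ or $N_{\Omega_a}^TU$ they are $v=C\sigma^2pr\le C\sigma^2\theta np$ and $b=C\sigma\sqrt\theta$.

For large $C_1$ we conclude that $\|\Xi_a\|\le1/8$, and that all rows of $\Xi_aV$ and $\Xi_a^TU$ have norm at most $\sqrt\theta/8$. Consequently the rows and columns of $Z_a=|\Xi_a-\Xi_a^\perp|$ have norm at most $\sqrt\theta$, and
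$$\langle\Xi_a,H\rangle\le\tfrac18\|H^\perp\|_*+\langle Z_a,|H|\rangle .$$

Conditionally on $N$ and $\Omega_a$, the matrix $Z_a$ is fixed and $\Omega$ stochastically dominates a sample of rate $p/2$. The right side of (2) increases with $\Omega$. So, with probability at least $1-n^{-10}$ in all, the preceding bounds hold and (2) holds with $p/2$ in place of $p$ for each of
$$Z_1,\qquad Z_2,\qquad|UV^T|,\qquad\sqrt{\theta/n}\,\mathbf 1\mathbf 1^T .$$

Choose $s=8\theta\Lambda/(\gamma^2p)$. The bound on $\alpha$ ensures $s\le\tau$, so $h_s\le(\tau/s)h_\tau$. The right side of (2) is therefore at most $K(\mathcal N+ns)$. Now (9) gives
$$\mathcal N\le\tfrac14\mathcal N+(3K\gamma+2Kc_1)(\mathcal N+ns)\le\tfrac12\mathcal N+\tfrac14ns .$$
Hence $\mathcal N\le ns$, and (2) yields $\|H\|_{\rm m}+\sqrt{\theta/n}\,\|H\|_1\le2Kns\le C\mu r\Lambda/p$. Dividing by $n\sqrt{\mu r}$ proves the theorem. ∎

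## 5. The algorithm: proof of Theorem 3

Each round halves the Frobenius error. It first solves the convex program coarsely, which makes most rows and columns accurate, and then repairs the others. This division into partial progress and repair follows Kelner et al. [16].

### 5.1 Preparation

Clip the observations to $[-B,B]$. Thin the sample so that $p=C_*\theta\log n$, where $C_*$ is a large constant. The constants in §§5.2–5.3 do not depend on $C_*$. Put
$$\Delta=2np,\qquad b=p/(2\theta),\qquad d_0=20\log n .$$
The ratio $b/d_0$ can be made as large as we wish by the choice of $C_*$. Write "poly" for $(\Delta\log(nB/\varepsilon))^{O(1)}$, and $j\sim i$ for adjacency in $\Omega$.

If the constant $c$ in Theorem 3 is at most $1/C_*$, the following hold with probability $1-O(n^{-10})$.

- **(P1)** $\Omega$ has degree at most $\Delta$, $\Gamma$ has degree at most $d_0$, and Theorem 1 applies with some fixed $\lambda\asymp1/d_0$, $\lambda\le1$.
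- **(P2)** For every row $i$ and every $z$ in the row space of $L$, $\sum_{j\sim i}z_j^2\ge\frac p2\|z\|^2$. The same holds for columns.
- **(P3)** Every set of $a\le n/\Delta$ vertices spans at most $d_0a$ edges.

The degree bounds follow from Chernoff's inequality, and (P2) from the matrix Chernoff inequality [15, Theorem 1.1]. For (P3), a fixed set spans at most $a/8$ edges in expectation. It therefore fails with probability at most $e^{-d_0a}$, and there are at most $(2n)^a$ sets.

Start from the zero matrix. In a round we have $X_0$ of rank at most $r$ and a known bound, at least $\varepsilon$, on $\|X_0-L\|_F$. Rescale so that this bound is $1$. Let $\eta=c_0\Delta^{-4}$ for a small constant $c_0$. For large $C'$, the noise on clean entries is at most $\eta/(n\Delta)$. So Theorem 1 gives
$$f(X)-f(L)\ge c\|X-L\|_{\rm m}-2\eta\quad\text{for all }X.\tag{10}$$

### 5.2 A coarse solution

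We compute, in time $n\cdot$poly, a factored matrix $\tilde X$ of rank poly such that
$$\|\tilde X-L\|_1\le n\|\tilde X-L\|_{\rm m}\le Cn\eta.\tag{11}$$

Let $X_1=U_1\Sigma_1V_1^T$ be the part of $X_0$ with singular values at least $1/\eta$. Let $\mathcal P_1$ be the tangent projection of $(U_1U_1^T,V_1V_1^T)$. Consider pairs $(A,\mathbf W)$ in which $A=\mathcal P_1A$, $\|A\|_F\le1$, and $\mathbf W$ is a positive semidefinite $2n\times2n$ matrix with trace at most $\varsigma=4r/\eta$. Write $W$ for the upper right block of $\mathbf W$, and define the convex function
$$g(A,\mathbf W)=\|X_1\|_*+\langle U_1V_1^T,A\rangle+\tfrac12\operatorname{tr}\mathbf W+\lambda\|(X_1+A+W-M)_\Omega\|_1 .$$
We claim that
$$\min g\le f(L),\qquad f(X_1+A+W)\le g(A,\mathbf W)+\eta.\tag{12}$$

Recall that $\|W\|_*$ is the minimum of $\frac12\operatorname{tr}\mathbf W$ over positive semidefinite $\mathbf W$ with block $W$. For the first claim, take $A=\mathcal P_1(L-X_0)$ and $W=L-\mathcal P_1L$. Then $X_1+A+W=L$, and $W$ has rank at most $r$ and norm at most $2/\eta$. The subgradient inequality at $X_1$ gives the claim.

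For the second, write $A=B_1V_1^T+U_1B_2^T$ with $\|B_1\|_F^2+\|B_2\|_F^2\le1$. Then
$$X_1+A=(U_1\Sigma_1^{1/2}+B_1\Sigma_1^{-1/2})(V_1\Sigma_1^{1/2}+B_2\Sigma_1^{-1/2})^T-B_1\Sigma_1^{-1}B_2^T .$$
Apply $\|F_1F_2^T\|_*\le\frac12(\|F_1\|_F^2+\|F_2\|_F^2)$ to both terms. This gives $\|X_1+A\|_*\le\|X_1\|_*+\langle U_1V_1^T,A\rangle+\eta$, and (12) follows.

Minimize $g$ by projected gradient steps in $A$ and matrix multiplicative weights in $\mathbf W$ [17]. At step $t$ we use an approximation $\tilde W_t$, constructed below, with $\|\tilde W_t-W_t\|_{\rm m}\le\eta/\Delta$. Put
$$Y_t=\lambda\,\mathrm{sign}(X_1+A_t+\tilde W_t-M)_\Omega,\qquad\text{so that }\|Y_t\|\le\Delta .$$
The loss at step $t$ is $g$ with its last term replaced by $\langle Y_t,X_1+A+W-M\rangle$. It is an affine minorant of $g$. By (1), it is within $2\eta$ of $g$ at the current iterate.

The standard regret bounds hold for arbitrary loss sequences. Over $T$ steps they are $O(\Delta\sqrt{rT})$ for $A$ and $O(\varsigma\Delta\sqrt{T\log n})$ for $\mathbf W$. For $T=$ poly, the average regret is at most $\eta$. By convexity and (12), the average $\bar X$ of the matrices $X_1+A_t+W_t$ then satisfies $f(\bar X)\le f(L)+4\eta$. Let $\tilde X$ be the same average with $\tilde W_t$ in place of $W_t$. Now (10) gives (11).

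It remains to construct $\tilde W_t$, which we do by the sketch of [17]. The iterate is $\mathbf W_t=\varsigma e^{\mathbf B_t}/(1+\operatorname{tr}e^{\mathbf B_t})$, where $\mathbf B_t$ is symmetric, has $O(n\Delta)$ nonzero entries, and has norm at most poly. Multiply $e^{\mathbf B_t/2}$ by a fresh normalized Gaussian matrix with poly columns, using a Taylor polynomial of degree poly.

By the Johnson–Lindenstrauss lemma, the Gram matrix of the resulting rows approximates each entry $(e^{\mathbf B_t})_{ij}$ within $\xi((e^{\mathbf B_t})_{ii}+(e^{\mathbf B_t})_{jj})$. Here $\xi=c\eta/(\varsigma\Delta)$, and the total failure probability over all steps and rounds can be made at most $n^{-10}$. Substitute this Gram matrix for $e^{\mathbf B_t}$. The entrywise errors along any matching then sum to $O(\xi\varsigma)$, as required. Each step costs $n\cdot$poly.

### 5.3 Repair

**Coordinates.** Draw lists $I,J$ of $k=\lceil\Delta\rceil$ independent uniform rows and columns. Put $G=\tilde X_{IJ}$ and $\zeta=Ck^2\eta/n$. By matrix Chernoff, Markov's inequality and (11), the following hold with probability at least $0.9$:

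- The eigenvalues of $\frac nkU_I^TU_I$ and $\frac nkV_J^TV_J$ lie in $[\frac12,2]$.
- $\|G-L_{IJ}\|\le\zeta$.
- Both $\|(\tilde X-L)_{I,:}\|_1$ and $\|(\tilde X-L)_{:,J}\|_1$ are at most $n\zeta$.

Assume these events, and put $\varrho=\sqrt{2\theta n/k}\le1$. The vectors $x_i^\star=U_I(U_I^TU_I)^{-1}u_i$, and their analogues $y_j^\star$ for $V$, have norm at most $\varrho$. They satisfy $x_i^{\star T}L_{I,:}=L_{i,:}$ and $L_{:,J}y_j^\star=L_{:,j}$.

Each vertex holds a vector, $x_i$ or $y_j$, in the ball of radius $\varrho$. Measure distances by the computable seminorm $\varrho\|G^Tx\|$ for rows and $\varrho\|Gy\|$ for columns. Let $e_v$ be the distance of vertex $v$'s vector from its starred vector. Then
$$|x_i^TGy_j-L_{ij}|\le e_i+e_j+\zeta.\tag{13}$$

All local programs below are convex and have dimension $k$. We solve them to additive accuracy $\zeta$ by the ellipsoid method, in time poly.

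Initialize $x_i^0$ by minimizing $\|x^TG-\tilde X_{i,J}\|$ over the ball, and treat columns symmetrically. Comparison with $x_i^\star$ gives $e_i^0\le3\zeta+2\|(\tilde X-L)_{i,J}\|_1$. Hence
$$\sum_ve_v^0\le10n\zeta.\tag{14}$$

**Local regression.** Define the norm
$$\phi(q)=\max\{\langle a,q\rangle:\|a\|\le1,\ \|a\|_\infty\le b^{-1/2}\}.$$
Given the current column vectors, let $\hat x_i$ minimize $\phi\big((M_{ij}-x^TGy_j)_{j\sim i}\big)$ over the ball. Let $\hat e_i$ be its error. We claim that, for *every* set $E$ of at most $2d_0$ neighbours,
$$\hat e_i^{\,2}\le\frac Cb\sum_{j\sim i,\ j\notin E}e_j^2+C\Delta\zeta^2.\tag{15}$$
The same holds for columns.

To prove this, add the corrupted neighbours to $E$, so that $|E|\le3d_0\le b/16$. Let $z=(\hat x_i-x_i^\star)^TL_{I,:}$, and let $\bar z$ be its restriction to the neighbours of $i$. Incoherence and (P2) give
$$\|z\|_\infty\le\sqrt\theta\|z\|\le\|\bar z\|/\sqrt b .$$
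It follows that $\phi(\bar z)=\|\bar z\|$ and $\phi(\bar z_{E^c})\ge\frac12\|\bar z\|$. Also
$$\hat e_i\le\varrho\|z_J\|+2\zeta\le2\|\bar z\|/\sqrt b+2\zeta .$$

Let $q^\star$ and $\hat q$ be the residual vectors at $x_i^\star$ and $\hat x_i$, and put $\delta^2=\sum_{j\sim i,\,j\notin E}(e_j+2\zeta)^2$. Then
$$\|q^\star_{E^c}\|\le\delta,\qquad\|(\hat q+\bar z)_{E^c}\|\le\delta,\qquad\|\hat q-q^\star\|_\infty\le\hat e_i .$$
The definition of $\phi$ gives, for every $q$,
$$\|q_E\|_1/\sqrt b+\tfrac12\phi(q_{E^c})\le\phi(q)\le\|q_E\|_1/\sqrt b+\|q_{E^c}\| .$$
Since $\phi(\hat q)\le\phi(q^\star)+\zeta$, these inequalities imply $\|\bar z\|\le4|E|\hat e_i/\sqrt b+6\delta+4\zeta$. Thus $\hat e_i\le24\delta/\sqrt b+20\zeta$, which proves (15).

**Sweeps.** Put $\tau_1=C\Delta^2\zeta$ with $C$ large. In a sweep, all vertices compute their regressions simultaneously. A vertex adopts the result if its distance from the vertex's *initial* vector exceeds $\tau_1$. Otherwise it adopts the initial vector. Perform $\lceil\log_2n\rceil$ sweeps.

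For the analysis, let $\mathcal B_0=\{v:e_v^0>20\Delta\zeta\}$. By (14), $|\mathcal B_0|\le n/(2\Delta)$. Repeatedly add any vertex with more than $2d_0$ neighbours in the current set, and call the final set $\mathcal B$. Then $|\mathcal B|\le2|\mathcal B_0|$. Indeed, if $\mathcal B_0\neq\emptyset$, making $|\mathcal B_0|$ additions would contradict (P3).

Vertices outside $\mathcal B$ always keep their initial vectors. This follows by induction from (15), taking $E$ to be their neighbours in $\mathcal B$.

By (P3), every nonempty subgraph of $\mathcal B$ has a vertex of degree at most $2d_0$. So the edges within $\mathcal B$ can be oriented with out-degrees at most $2d_0$. For $v\in\mathcal B$, apply (15) with $E$ the set of out-neighbours of $v$. The new error at $v$ is at most $\hat e_v+\tau_1$. When we sum over $v\in\mathcal B$, each vertex of $\mathcal B$ is counted at most $2d_0$ times. Hence $\mathcal E=\sum_{v\in\mathcal B}e_v^2$ obeys
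$$\mathcal E_{\rm new}\le\frac{Cd_0}b\,\mathcal E+Cn\tau_1^2\le\tfrac12\mathcal E+Cn\tau_1^2 .$$
Initially $\mathcal E\le(10n\zeta)^2$. After the sweeps we therefore have $\sum_ve_v^2\le Cn\tau_1^2$. By (13), the factored matrix $X'=(x_i^TGy_j)_{i,j}$ satisfies
$$\|X'-L\|_F\le Cn\tau_1\le C\Delta^4\eta\le\tfrac1{12}.$$

### 5.4 Finishing the round

Repeat the repair $O(\log(nB/\varepsilon))$ times with independent lists $I,J$. Except with probability $(\varepsilon/(nB))^{11}$, a majority of the outputs lie within $1/12$ of $L$.

Select an output that is within $1/6$ of a majority of the outputs. It lies within $1/4$ of $L$, so its best rank-$r$ approximation lies within $1/2$ of $L$. Distances and truncations of these factored matrices cost $n\cdot$poly. After $\lceil\log_2(B/\varepsilon)\rceil$ rounds the error is at most $\varepsilon$, and a union bound completes the proof. ∎
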